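# The Trudinger–Moser inequality at the critical temperature for Onsager's mean field equation with variable intensities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the variational functional of Onsager's mean field equation when the vortex intensities are distributed according to an arbitrary probability measure $\mathcal P$ on $[-1,1]$. We compute its infimum up to an error that is uniform in $\mathcal P$ and in the temperature. As a consequence, the Trudinger–Moser inequality holds at the critical parameter if and only if an explicit logarithmic integral converges. This settles the endpoint problem left open by Ricciardi and Suzuki. The inequality can fail, even for one-sided measures that are smooth or purely atomic. We also determine the microcanonical entropy up to a bounded error, and we show that a positive fraction of the vortices may concentrate without forming any bubble.

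## 1. Introduction

Onsager [11] proposed to explain the large vortices of two-dimensional turbulence as negative temperature equilibria of many point vortices. If the proportion of vortices of each intensity is prescribed, the mean field limit is

$$
-\Delta v=\lambda\int_I\frac{\alpha e^{\alpha v}}{\int_\Omega e^{\alpha v}\,dx}\,\mathcal P(d\alpha)\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega, \tag{1.1}
$$

see Sawada and Suzuki [15], and [4] for Onsager's unpublished derivation. Here $\Omega\subset\mathbf R^2$ is a bounded domain, $\lambda>0$ is the modulus of the inverse temperature, and $\mathcal P\ne\delta_0$ is a Borel probability measure on $I=[-1,1]$. The equilibrium states are the minimizers of

$$
J_\lambda(v)=\frac12\int_\Omega|\nabla v|^2dx-\lambda\int_I\log\langle e^{\alpha v}\rangle\,\mathcal P(d\alpha),\qquad v\in X=H^1_0(\Omega), \tag{1.2}
$$

where $\langle\cdot\rangle$ is the average over $\Omega$. The same problem is commonly posed on a closed surface, with $X$ the space of $H^1$ functions of mean zero.

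If $\mathcal P=\delta_1$, then $J_\lambda$ is bounded below exactly when $\lambda\le8\pi$, by the inequalities of Moser [7] and Fontana [5]. For measures on $\{-1,1\}$ see Ohtsuka and Suzuki [10]. For finitely many intensities see Chipot, Shafrir and Wolansky [3] and Shafrir and Wolansky [16]. In all these cases $J_\lambda$ is still bounded below at the critical value of $\lambda$.

Neri [8] derived a related equation by treating the intensities as random variables. Its Trudinger–Moser inequality also holds at the critical value [14], and Ricciardi and Takahashi [13] showed that its blowup is governed by the two extreme intensities. For (1.1) the whole measure matters. Following the blowup analysis of [9], Ricciardi and Suzuki [12] proved that $\inf J_\lambda$ is finite for $\lambda<\bar\lambda$ and equals $-\infty$ for $\lambda>\bar\lambda$, where

$$
\bar\lambda=\inf\left\{\frac{8\pi\,\mathcal P(K)}{\left(\int_K\alpha\,\mathcal P(d\alpha)\right)^2}\ \middle|\ K\subset(0,1]\text{ or }K\subset[-1,0),\ \mathcal P(K)>0\right\}. \tag{1.3}
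$$

Their work leaves open whether

$$
\inf_XJ_{\bar\lambda}>-\infty. \tag{1.4}
$$

Suzuki, Takahashi and Zhang [17] approached (1.4) through the blowup of minimizers. They assert it for one-sided measures whenever the limit has no residual $L^1$-term, and in particular when $\operatorname{supp}\mathcal P\subset(1/2,1]$. Suzuki and Toyota continued this program in [18, 19]. The recent preprint [19] states boundedness theorems for one-sided and two-sided measures; we do not use them and have not compared their hypotheses with ours.

Our aim is to decide (1.4) for every $\mathcal P$. To state the answer, put

$$
\Theta(\alpha)=\int_I(\alpha\beta-\alpha^2)^+\,\mathcal P(d\beta),\qquad
\Lambda_\lambda(\alpha)=1-\frac{\lambda}{2\pi}\Theta(\alpha),\qquad\alpha\in\mathbf R. \tag{1.5}
$$

Maximizing $\int_K(\alpha\beta-\alpha^2)\,\mathcal P(d\beta)$ over $\alpha$ and $K$ in either order shows that $\bar\lambda=2\pi/\max\Theta$. We write

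$$
\Lambda=\Lambda_{\bar\lambda}=1-\frac{\Theta}{\max\Theta},\qquad Z=\{\alpha\mid\Lambda(\alpha)=0\}.
$$

The set $Z$ of *critical intensities* is nonempty and compact.

**Theorem 1.** *There is a constant $C$, depending only on $\Omega$, such that for every $\mathcal P$ and every $0<\lambda\le\bar\lambda$,*

$$
\frac1\lambda\inf_XJ_\lambda\ \ge\ \frac12\int_I\log\Lambda_\lambda(\alpha)\,\mathcal P(d\alpha)-3, \tag{1.6}
$$

$$
\frac1\lambda\inf_XJ_\lambda\ \le\ \frac12\int_I\log\Lambda_\lambda(\alpha)\,\mathcal P(d\alpha)+C. \tag{1.7}
$$

*In particular, (1.4) holds if and only if*

$$
\int_I\log\Lambda(\alpha)\,\mathcal P(d\alpha)>-\infty. \tag{1.8}
$$

Condition (1.8) can fail. For

$$
\mathcal P=\frac14\delta_1+\frac1{8\alpha^3}\chi_{[1/4,1/2]}(\alpha)\,d\alpha \tag{1.9}
$$

one finds $\bar\lambda=32\pi$ and $Z=[1/4,1/2]$, so that $\mathcal P(Z)=3/4$.

In this example the failure of (1.4) can be checked by hand. On the unit disc let $v(x)=u(\log(1/|x|))$, where $u(0)=0$, $u'(t)=8-4t/L$ for $t\le L$, and $u'=0$ afterwards. Then

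$$
\frac12\int|\nabla v|^2=\frac{112}3\pi L=32\pi\int_I\max_{t\ge0}\,(\alpha u(t)-2t)\,\mathcal P(d\alpha).
$$

For $\alpha\in Z$ and $L\ge1$, the function $\alpha u-2t$ stays within $1$ of its maximum on an interval of length $\sqrt L/2$. Hence $J_{32\pi}(v)\le-12\pi\log L+O(1)$.

Our second result makes the criterion concrete. A compact set $K\subset\mathbf R$ is a *Carleson set* [2] if it has Lebesgue measure zero and its bounded complementary intervals $G$ satisfy $\sum|G|\log(1/|G|)<\infty$.

**Theorem 2.** *We have $Z\subset[-1/2,1/2]\setminus\{0\}$, and the following statements hold.*

**(I)** *Inequality (1.4) is true in each of these cases.*

- **(i)** *$\mathcal P=\sum_jb_j\delta_{\alpha_j}$ with $\sum_jb_j\log(1/b_j)<\infty$.*
- **(ii)** *Each point of $Z$ lies in an open interval on which $\mathcal P$ has a continuous density $\varphi$, and on which $\bar\lambda|\alpha|^3\varphi(\alpha)-4\pi$ either has no zero, or is real analytic and not identically zero.*

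**(II)** *If (1.4) is true, then $Z$ is a Carleson set. Every nonempty compact $K\subset(0,1/2]$ is the set $Z$ of a measure $\mathcal P_K$ on $(0,1]$, and (1.4) is true for $\mathcal P_K$ if and only if $K$ is a Carleson set.*

**(III)** *Inequality (1.4) is false for some purely atomic measures on $(0,1]$, and for some measures with a density in $C_c^\infty(0,1)$.*

Case (I)(i) contains the finite case of [16]. Case (I)(ii) contains the uniform distributions, and all measures supported in $\{|\alpha|>1/2\}$.

Our third result concerns the microcanonical ensemble. A *state* is a measurable family $\rho=(\rho_\alpha)_{\alpha\in I}$ of probability densities on $\Omega$. Its vorticity is $\omega=\int_I\alpha\rho_\alpha\,\mathcal P(d\alpha)$, and its entropy and energy are

$$
\mathsf S(\rho)=-\int_I\int_\Omega\rho_\alpha\log(|\Omega|\rho_\alpha)\,dx\,\mathcal P(d\alpha),\qquad
\mathsf E(\rho)=\sup_{\psi\in X\cap L^\infty}\int_\Omega\Big(\psi\omega-\frac12|\nabla\psi|^2\Big)dx.
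$$

Thus $\mathsf E$ is the usual kinetic energy $\frac12\|\omega\|_{H^{-1}}^2$. Let $E_0$ be the energy of the uniform state, and let $S(E)=\sup\{\mathsf S(\rho)\mid\mathsf E(\rho)=E\}$.

**Theorem 3.** *There is a constant $C$, depending only on $\Omega$, such that for every $\mathcal P$ and every $E\ge E_0$,*

$$
\left|S(E)+\bar\lambda E+\frac12\int_I\log\Big(\Lambda(\alpha)+\frac1{1+\bar\lambda E}\Big)\mathcal P(d\alpha)\right|\le C. \tag{1.10}
$$

*In particular, $S(E)=-\bar\lambda E+\frac12\mathcal P(Z)\log E+o(\log E)$ as $E\to\infty$.*

For $\mathcal P=\delta_1$ this is the estimate $S(E)=-8\pi E+O(1)$ of Caglioti, Lions, Marchioro and Pulvirenti [1].

All three theorems remain true on closed surfaces (Theorem 4). There we also describe the blowup of the minimizers as $\lambda\uparrow\bar\lambda$ (Theorem 5). The vortices with intensities in $Z$ concentrate at a point, but no rescaling of their densities has a nonzero limit. For the measure (1.9) the residual term vanishes although (1.4) fails, so the assertion of [17] recalled above needs an additional hypothesis.

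The proofs start from Moser's reduction [7] to the variable $t=\log(1/r)$. We write $\log\int e^{\alpha u-2t}dt$ as the height of the exponent plus the logarithm of the width of its peak. Together with the Dirichlet integral, the heights give a local functional $\int\Phi(u')\,dt$ with $\Phi\ge0$. The problem is then to find how much can be gained from the widths. The answer comes from the semiconcavity of $\Phi$, which forces the optimal width for the intensity $\alpha$ to be of order $\Lambda_\lambda(\alpha)^{-1/2}$.

Section 2 collects the properties of $\Phi$. Sections 3 and 4 prove (1.6) and (1.7). Sections 5 and 6 prove Theorems 2 and 3. Section 7 treats closed surfaces and the blowup of minimizers.

**Notation.** We write $x^\pm=\max(\pm x,0)$, and $f^*$ for the decreasing rearrangement of $f$ on $(0,|\Omega|)$. Unless stated otherwise, $C$ denotes constants depending only on $\Omega$, and integrals in $t$ are over $(0,\infty)$. We pass to subsequences without relabeling.

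## 2. Preliminaries

Fix $0<\lambda\le\bar\lambda$ and define

$$
\Phi(p)=\pi p^2-\lambda\int_I(\alpha p-2)^+\,\mathcal P(d\alpha),\qquad p\in\mathbf R. \tag{2.1}
$$

For $\alpha\neq0$ and $q=2/\alpha$, (1.5) gives $\Phi(q)=\pi q^2\Lambda_\lambda(\alpha)$. Hence

$$
(1-\lambda/\bar\lambda)\,\pi p^2\le\Phi(p)\le\pi p^2. \tag{2.2}
$$

We put $D=\sqrt{\Phi/\pi}$ and $\sigma=\sqrt{\Lambda_\lambda}$, so that

$$
\sigma(\alpha)=\tfrac12|\alpha|\,D(2/\alpha)\le1\qquad(\alpha\ne0). \tag{2.3}
$$

Let $\nu$ be the image of the measure $\lambda|\alpha|\,\mathcal P(d\alpha)$ under $\alpha\mapsto2/\alpha$. The function $\pi p^2-\Phi(p)$ is convex, and its distributional second derivative is $\nu$.

Part (i) of the next lemma is a form of Glaeser's inequality [6].

**Lemma 2.1.**

- (i) *The one-sided derivatives of $\Phi$ satisfy $|\Phi'_\pm|\le2\pi D$, and $D$ is $1$-Lipschitz.*
- (ii) *$\nu([p-r,p+r])\le8\pi r+4\pi D(p)$ for all $p\in\mathbf R$ and $r\ge0$.*
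- (iii) *$\lambda\left|\int_I\alpha\,d\mathcal P\right|\le\sqrt{8\pi\lambda}$, and $\Phi(p)\ge\pi p^2/2$ whenever $|p|\ge Q:=\sqrt{32\lambda/\pi}$.*

*Proof.* (i) Let $\xi=\Phi'_\pm(p)$. By convexity,

$$
0\le\Phi(p+h)\le\Phi(p)+\xi h+\pi h^2\qquad\text{for all }h\in\mathbf R.
$$

Hence $\xi^2\le4\pi\Phi(p)$, that is, $|\xi|\le2\pi D(p)$. Inserting this bound gives $D(p+h)\le D(p)+|h|$.

(ii) The left-hand side equals $4\pi r+\Phi'_-(p-r)-\Phi'_+(p+r)$. Now apply (i).

(iii) Let $c_\pm=\lambda\int_I\alpha^\pm d\mathcal P$. For $p\ge0$ we have

$$
\pi p^2-c_\pm p\le\Phi(\pm p)\le\pi p^2-c_\pm p+2\lambda.
$$

Since $\Phi\ge0$, the second inequality gives $c_\pm\le\sqrt{8\pi\lambda}$. Both claims follow. ∎

**Lemma 2.2.** *For every $p\in\mathbf R$,*

$$
\lambda\int_{\{\alpha\,\mid\,|\alpha p-2|\le\sigma(\alpha)\}}\sigma(\alpha)\,\mathcal P(d\alpha)\le12\,\Phi(p).
$$

*Proof.* The set of integration does not contain $0$. With $q=2/\alpha$, (2.3) turns the left-hand side into

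$$
\frac12\int_{\{q\,\mid\,|p-q|\le D(q)/2\}}D(q)\,\nu(dq).
$$

On this set $D(q)\le D(p)+D(q)/2$. Therefore $D(q)\le2D(p)$ and $|p-q|\le D(p)$. By Lemma 2.1(ii), the integral is at most $D(p)\cdot12\pi D(p)=12\Phi(p)$. ∎

A *pair of profiles* consists of locally absolutely continuous functions $u_\pm$ on $[0,\infty)$ with $u_\pm(0)=0$, $\pm u_\pm'\ge0$ and $u_\pm'\in L^2$. We write $u_\alpha=u_+$ for $\alpha\ge0$ and $u_\alpha=u_-$ for $\alpha<0$, and we define

$$
A=\sum_\pm\int\Phi(u_\pm')\,dt,\qquad
M_\alpha=\int(\alpha u_\alpha'-2)^+dt,\qquad
w_\alpha=e^{-M_\alpha}\int e^{\alpha u_\alpha-2t}\,dt. \tag{2.4}
$$

These quantities are finite, $A\ge0$, and $\alpha u_\alpha(t)-2t\le M_\alpha$ for all $t$. By (2.1) and Fubini's theorem,

$$
\pi\sum_\pm\int(u_\pm')^2\,dt=A+\lambda\int_IM_\alpha\,d\mathcal P. \tag{2.5}
$$

## 3. Proof of Theorem 1: proof of (1.6)

As $\lambda\uparrow\bar\lambda$, the functional $J_\lambda/\lambda$ decreases pointwise to $J_{\bar\lambda}/\bar\lambda$, so its infimum decreases to that of the limit. Also $\int\log\Lambda_\lambda\,d\mathcal P\downarrow\int\log\Lambda\,d\mathcal P$ by monotone convergence. It therefore suffices to prove (1.6) and (1.7) for $\lambda<\bar\lambda$. In that case $\sigma$ is bounded away from zero.

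**Lemma 3.1.** *Every pair of profiles satisfies*

$$
\lambda\int_I\sigma(\alpha)\,w_\alpha\,d\mathcal P\le2\lambda+12A.
$$

*Proof.* Fix $\alpha$ and let $h=\alpha u_\alpha'-2$. Then

$$
w_\alpha=\int\exp\Big(-\int_t^\infty h^+-\int_0^th^-\Big)dt.
$$

We split the outer integral into three parts.

- On $\{h>\sigma(\alpha)\}$ the integrand is at most $\sigma(\alpha)^{-1}h^+\exp(-\int_t^\infty h^+)$, whose integral is at most $1/\sigma(\alpha)$.
- On $\{h<-\sigma(\alpha)\}$ it is at most $\sigma(\alpha)^{-1}h^-\exp(-\int_0^th^-)$, whose integral is also at most $1/\sigma(\alpha)$.
- Elsewhere it is at most $1$.

Hence

$$
\sigma(\alpha)w_\alpha\le2+\sigma(\alpha)\sum_\pm\big|\{t\mid|\alpha u_\pm'(t)-2|\le\sigma(\alpha)\}\big|.
$$

Integrate against $\lambda\mathcal P$, exchange the integrations, and apply Lemma 2.2 with $p=u_\pm'(t)$. ∎

*Proof of (1.6).* Given $v\in H_0^1(\Omega)$, set $u_\pm(t)=\pm(v^\pm)^*(|\Omega|e^{-2t})$. By the Pólya–Szegő inequality this is a pair of profiles, and

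$$
\pi\sum_\pm\int(u_\pm')^2dt\le\frac12\int_\Omega|\nabla v|^2 .
$$

Equimeasurability gives $\langle e^{\alpha v}\rangle\le2\int e^{\alpha u_\alpha-2t}dt=2e^{M_\alpha}w_\alpha$. By (2.5), Jensen's inequality and Lemma 3.1,

$$
\frac{J_\lambda(v)}\lambda-\int_I\log\sigma\,d\mathcal P
\ \ge\ \frac A\lambda-\int_I\log(2\sigma w_\alpha)\,d\mathcal P
\ \ge\ \frac A\lambda-\log\Big(4+\frac{24A}\lambda\Big).
$$

The minimum of $x-\log(4+24x)$ over $x\ge0$ is $5/6-\log24>-3$. ∎

## 4. Proof of Theorem 1: proof of (1.7)

Let $\lambda<\bar\lambda$. We construct profiles whose slope varies slowly wherever $\Phi$ is small. Let $p_\pm$ solve

$$
p'=-\frac{\Phi(p)}{\pi p}=-\frac{D(p)^2}{p},\qquad p_\pm(0)=\pm Q. \tag{4.1}
$$

The right-hand side is locally Lipschitz and equals $-p$ for $|p|\le2$. By (2.2), $|p_\pm|$ is positive and strictly decreasing, and

$$
|p_\pm(t)|\le Qe^{-(1-\lambda/\bar\lambda)t}. \tag{4.2}
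$$

Thus $u_\pm(t)=\int_0^tp_\pm$ defines a pair of bounded profiles.

**Lemma 4.1.** *For this pair, $A=32\lambda$ and $\sigma(\alpha)w_\alpha\ge1/11$ for all $\alpha\in I$.*

*Proof.* By (4.1), $\int\Phi(p_\pm)\,dt=-\pi\int p_\pm p_\pm'\,dt=\pi Q^2/2=16\lambda$. For the second claim we may assume $\alpha\ge0$, by symmetry.

If $\alpha Q<2$, then $M_\alpha=0$ and $w_\alpha\ge1/2$. Moreover $\sigma(\alpha)\ge1/\sqrt2$ by Lemma 2.1(iii), and the claim follows.

Otherwise $q=2/\alpha\le Q$, and $p_+(t_\alpha)=q$ for a unique $t_\alpha\ge0$. The concave function $\alpha u_+-2t$ takes the value $M_\alpha$ at $t_\alpha$. Let $d=D(q)\le q$. For $q-d/2\le p\le q$ we have $p\ge q/2$ and $D(p)\le3d/2$. The time needed by $p_+$ to descend from $q$ to $q-d/2$ is therefore

$$
\int_{q-d/2}^q\frac{p\,dp}{D(p)^2}\ge\frac q{9d}=\frac1{9\sigma(\alpha)}.
$$

During this time $|\alpha p_+-2|\le\alpha d/2=\sigma(\alpha)$. Hence $w_\alpha\ge e^{-1/9}/(9\sigma(\alpha))\ge1/(11\sigma(\alpha))$. ∎

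*Proof of (1.7).* Fix disjoint discs $B_R(y_\pm)\subset\Omega$, and define

$$
v_\lambda(x)=u_\pm\Big(\log\frac R{|x-y_\pm|}\Big)\ \text{ in }B_R(y_\pm),\qquad v_\lambda=0\ \text{ elsewhere}. \tag{4.3}
$$

Then $v_\lambda\in X\cap L^\infty$, and

$$
\frac12\int_\Omega|\nabla v_\lambda|^2=\pi\sum_\pm\int p_\pm^2\,dt,\qquad
\langle e^{\alpha v_\lambda}\rangle\ge\frac{2\pi R^2}{|\Omega|}e^{M_\alpha}w_\alpha.
$$

By (2.5) and Lemma 4.1,

$$
\frac{J_\lambda(v_\lambda)}\lambda\le\frac12\int_I\log\Lambda_\lambda\,d\mathcal P+32+\log\frac{11|\Omega|}{2\pi R^2}. \tag{4.4}
$$

This proves (1.7) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

In this section $\lambda=\bar\lambda$, and constants may depend on $\mathcal P$.

Since $\Theta(0)=0$, we have $0\notin Z$. Let $a\in Z$ be positive. The quadratic polynomial $\alpha\mapsto\int_{(a,1]}(\alpha\beta-\alpha^2)\,\mathcal P(d\beta)$ is at most $\Theta(\alpha)$, with equality at $a$. It is therefore maximal at $a$, so $2a$ is the mean of $\mathcal P$ conditioned on $(a,1]$. Thus $a\le1/2$. Negative $a$ are treated in the same way.

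The zero set of $\Phi$ is the compact set $F=\{0\}\cup\{2/\alpha\mid\alpha\in Z\}$. On $2\le|q|\le Q$, the measure $\nu$ is comparable to the image of $\mathcal P$, and $D(q)$ is comparable to $\sigma(2/q)$. Together with Lemma 2.1(iii), this shows that (1.8) is equivalent to

$$
\int_{\mathbf R}\log^+\frac1{D}\,d\nu<\infty. \tag{5.1}
$$

*Proof of (I).* (i) If $|\alpha_j|<2/Q$, then $\sigma(\alpha_j)\ge1/\sqrt2$. Otherwise $\bar\lambda\alpha_j^2\ge\pi/8$, and Lemma 2.1(ii) with $r=0$ gives

$$
\bar\lambda|\alpha_j|b_j\le4\pi D(2/\alpha_j)=\frac{8\pi\sigma(\alpha_j)}{|\alpha_j|}.
$$

In both cases $\sigma(\alpha_j)\ge b_j/64$, and (1.8) follows.

(ii) Near each nonzero point of $F$, the function $\Phi$ is of class $C^2$ and

$$
\Phi''(q)=2\pi-\frac{\bar\lambda}2|\alpha|^3\varphi(\alpha),\qquad\alpha=2/q.
$$

By hypothesis the zero of $\Phi$ has finite order, and $\nu$ has a bounded density near it. Compactness of $F$ gives (5.1). ∎

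*Proof of (II).* By Lemma 2.1(i), both one-sided derivatives of $\Phi$ vanish on $F$. Hence $\nu$ has no atoms in $F$, and $\nu([p,p'])=2\pi(p'-p)$ for $p<p'$ in $F$. In particular $\nu(G)=2\pi|G|$ for every bounded complementary interval $G$ of $F$. Subtracting these masses from that of the convex hull of $F$ gives $\nu(F)=2\pi|F|$.

Since $D=0$ on $F$ and $D\le|G|/2$ on $G$, condition (5.1) forces

$$
|F|=0,\qquad\sum_G|G|\log^+\frac2{|G|}<\infty.
$$

So $F$ is a Carleson set. The same is true of $Z$, because $q\mapsto2/q$ is bi-Lipschitz on compact intervals not containing $0$.

For the converse we use the following construction. Let $\nu$ be a finite positive measure with compact support in $[2,\infty)$. Suppose that

$$
\Psi(p)=\pi p^2-\int(p-q)^+\,\nu(dq) \tag{5.2}
$$

is nonnegative and has a positive zero. Write the image of $\frac q2\nu(dq)$ under $q\mapsto2/q$ as $\lambda\mathcal P$, with $\mathcal P$ a probability measure. Then $\Psi$ is the function (2.1) of $(\lambda,\mathcal P)$. Thus $\min\Lambda_\lambda=0$, and $\lambda=\bar\lambda$.

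Given $K$, let $F=\{0\}\cup\{2/\alpha\mid\alpha\in K\}\subset\{0\}\cup[4,\infty)$, and let $\Psi(p)=\pi\operatorname{dist}(p,F)^2$. The function

$$
\pi p^2-\Psi(p)=\pi\max_{f\in F}(2fp-f^2)
$$

is convex and vanishes for $p\le2$. Its second derivative is

$$
\nu=2\pi\chi_F\,dq+2\pi\sum_G|G|\,\delta_{c(G)}, \tag{5.3}
$$

where $c(G)$ is the midpoint of $G$. The construction gives a measure $\mathcal P_K$ with $Z=K$. Since $D(c(G))=|G|/2$, condition (5.1) holds exactly when $K$ is a Carleson set. The choice $K=[1/4,1/2]$ gives (1.9). ∎

*Proof of (III).* Take

$$
K=\Big\{\frac14\Big\}\cup\Big\{\frac14+\frac1{4\log n}\ \Big|\ n\ge3\Big\}.
$$

Its complementary intervals have lengths of order $1/(n\log^2n)$, so $K$ is not a Carleson set. By (5.3), $\mathcal P_K$ is purely atomic.

For a smooth example, let $\Psi_0$ and $\nu_0=16\pi\delta_4+2\pi\chi_{[8,16]}dq$ correspond to $F=\{0\}\cup[8,16]$. Let $\eta$ be a smooth even probability density supported in $[-1,1]$, and put

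$$
\nu=\nu_0*\eta+\pi(q-4)\,\eta(q-4)\,dq .
$$

This measure has a smooth nonnegative density supported in $[3,17]$. The function (5.2) equals $\Psi_0*\eta-c\,\theta$, where $c=\pi\int s^2\eta(s)\,ds\le\pi$ and $\theta$ is nonincreasing, equal to $1$ for $p\le3$ and to $0$ for $p\ge5$. Consequently:

- $\Psi=\pi p^2$ for $p\le3$;
- $\Psi\ge4\pi-\pi>0$ on $[3,5]$;
- $\Psi=\Psi_0*\eta\ge0$ for $p\ge5$, and $\Psi=0$ on $[9,15]$.

The resulting $\mathcal P$ has a density in $C_c^\infty(0,1)$, and $Z$ contains an interval. By (II), inequality (1.4) fails. ∎

## 6. Proof of Theorem 3

*Step 1: duality.* For $v\in X\cap L^\infty$ and any state $\rho$, Jensen's inequality gives

$$
\mathsf S(\rho)+\int_\Omega v\omega\le\int_I\log\langle e^{\alpha v}\rangle\,d\mathcal P. \tag{6.1}
$$

Equality holds for the state $\rho^v_\alpha=e^{\alpha v}/\int_\Omega e^{\alpha v}$. Moreover,

$$
\lambda\mathsf E(\rho)=\sup_{v\in X\cap L^\infty}\Big(\int_\Omega v\omega-\frac1{2\lambda}\|\nabla v\|_2^2\Big).
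$$

It follows that

$$
\mathsf S(\rho)+\lambda\mathsf E(\rho)\le-\frac1\lambda\inf_XJ_\lambda,\qquad
\mathsf S(\rho^v)+\lambda\mathsf E(\rho^v)\ge-\frac1\lambda J_\lambda(v). \tag{6.2}
$$

*Step 2: the test functions reach every energy.* By (4.1) and (4.2), the map $\lambda\mapsto v_\lambda\in L^\infty$ is continuous on $(0,\bar\lambda)$, and $v_\lambda\to0$ as $\lambda\downarrow0$. Thus $e(\lambda)=\mathsf E(\rho^{v_\lambda})$ is continuous, and $e(\lambda)\to E_0$ as $\lambda\downarrow0$.

Changing variables by (4.1), we obtain

$$
\|\nabla v_\lambda\|_2^2=2\pi\int_{-Q}^Q\frac{|p|^3}{D(p)^2}\,dp.
$$

At $\lambda=\bar\lambda$, the function $D$ has a zero $p_*$ with $0<|p_*|<Q$, and $D(p)\le|p-p_*|$. By Fatou's lemma, $\|\nabla v_\lambda\|_2\to\infty$ as $\lambda\uparrow\bar\lambda$.

Let $\omega$ be the vorticity of $\rho^{v_\lambda}$. Equality in (6.1), the bound $\mathsf S\le0$, and (4.4) give

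$$
\sqrt{2e(\lambda)}\,\|\nabla v_\lambda\|_2\ \ge\ \int_\Omega v_\lambda\omega\ \ge\ \int_I\log\langle e^{\alpha v_\lambda}\rangle\,d\mathcal P\ \ge\ \frac{\|\nabla v_\lambda\|_2^2}{2\lambda}-C.
$$

Hence $e(\lambda)\to\infty$ as $\lambda\uparrow\bar\lambda$, and $e$ takes every value $E>E_0$.

*Step 3: conclusion.* Write $\lambda=(1-\varepsilon)\bar\lambda$ with $0<\varepsilon\le1$, and put

$$
f(\varepsilon)=\varepsilon\bar\lambda E-\frac12\int_I\log\big(\varepsilon+(1-\varepsilon)\Lambda\big)\,d\mathcal P.
$$

By (6.2) and (1.6), we have $S(E)+\bar\lambda E\le f(\varepsilon)+C$ for every $\varepsilon$. For $\varepsilon=1$ this is just $S\le0$.

By (6.2), (4.4) and Step 2, we have $S(E)+\bar\lambda E\ge f(\varepsilon)-C$ for some $\varepsilon$. If $E=E_0$, we take $\varepsilon=1$.

Let $\varepsilon_0=1/(1+\bar\lambda E)$ and $g=-\frac12\int_I\log(\Lambda+\varepsilon_0)\,d\mathcal P$. Since $\varepsilon_0+(1-\varepsilon_0)\Lambda\ge(\varepsilon_0+\Lambda)/2$, we have $f(\varepsilon_0)\le g+2$. On the other hand, for every $\varepsilon$,

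$$
\varepsilon+(1-\varepsilon)\Lambda\le(1+\varepsilon/\varepsilon_0)(\varepsilon_0+\Lambda)\le(2+\varepsilon\bar\lambda E)(\varepsilon_0+\Lambda),
$$

so that $f(\varepsilon)\ge g-1$. This proves (1.10). Finally, $g/\log E\to\mathcal P(Z)/2$ by dominated convergence. ∎

## 7. Problems on manifolds

Let now $\Omega$ be a compact, connected, orientable Riemannian surface without boundary, and let $X=\{v\in H^1(\Omega)\mid\langle v\rangle=0\}$. This is the setting of [9, 12, 17]. The Euler–Lagrange equation of (1.2) is

$$
-\Delta v=\lambda\int_I\alpha\Big(\frac{e^{\alpha v}}{\int_\Omega e^{\alpha v}}-\frac1{|\Omega|}\Big)\mathcal P(d\alpha),\qquad\langle v\rangle=0. \tag{7.1}
$$

For $\lambda<\bar\lambda$ the functional is coercive, so minimizers exist, and they are smooth. We denote the weak $L^1$ quasi-norm of a density $\rho$ by

$$
[\rho]=\sup_{h>0}h\,|\{\rho>h\}|=\sup_{s}s\,\rho^*(s).
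$$

**Theorem 4.** *Theorems 1, 2 and 3 hold on $\Omega$, with the constant $3$ in (1.6) replaced by a constant depending only on $\Omega$. Moreover, if $v$ minimizes $J_\lambda$ and $\lambda<\bar\lambda$, then*

$$
\int_I\log^+\frac{[\rho^v_\alpha]}{\sqrt{\Lambda_\lambda(\alpha)}}\,\mathcal P(d\alpha)\le C. \tag{7.2}
$$

*Proof.* As in Section 3, we may assume $\lambda<\bar\lambda$.

*Step 1: an isoperimetric inequality.* Let $s_0=|\Omega|/2$. We claim that there is $\kappa>0$ such that every nonempty smooth open set $U$ with $|U|\le s_0$ and boundary length $\ell$ satisfies

$$
\frac{2\pi}{\ell^2}\le\frac1{2|U|}+\kappa. \tag{7.3}
$$

It suffices to treat $\ell$ below a small fixed threshold. A component of $\partial U$ of length $\ell_j$ lies in a geodesic ball of radius $\ell_j$, where normal coordinates distort the metric by a factor $1+O(\ell_j^2)$. It therefore bounds a disc of area at most $\ell_j^2(1+C\ell_j^2)/4\pi$.

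These discs are nested or disjoint. The complement of the union of their closures is connected, misses $\partial U$, and has area greater than $s_0$. So it is disjoint from $U$, and

$$
4\pi|U|\le\ell^2(1+C\ell^2).
$$

This gives (7.3) if $\ell^2\le4\pi|U|$. In the opposite case (7.3) is trivial.

*Step 2: rearrangement.* By density we may take $v\in X$ smooth. Let $m$ be a median of $v$, and define

$$
t(s)=\frac12\log\frac{s_0}s+\kappa(s_0-s),\qquad
u_\pm(t(s))=\pm\big((v-m)^\pm\big)^*(s),\qquad0<s\le s_0.
$$

The Pólya–Szegő argument, with (7.3) in place of the Euclidean isoperimetric inequality, gives for $f=(v-m)^\pm$

$$
\int_\Omega|\nabla f|^2\ge2\pi\int_0^{s_0}\Big(\frac1{2s}+\kappa\Big)^{-1}\big((f^*)'\big)^2ds=2\pi\int(u_\pm')^2dt. \tag{7.4}
$$

The inverse function of $t(s)$ satisfies $|s'(t)|\le2s(t)\le Ce^{-2t}$.

Define $W_\alpha$ by $\langle e^{\alpha v}\rangle=e^{\alpha m+M_\alpha}W_\alpha$. The rearrangement of $e^{\alpha(v-m)}$ is at most $e^{\alpha u_\alpha(t(s))}$ for $s\le s_0$, and at most $1$ for $s>s_0$. Since $\int e^{\alpha u_\alpha-2t}dt\ge1/2$ and $\alpha u_\alpha-2t\le M_\alpha$, we obtain

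$$
W_\alpha\le Cw_\alpha,\qquad[\rho^v_\alpha]\le C/W_\alpha. \tag{7.5}
$$

*Step 3: the lower bound.* Because $\langle v\rangle=0$,

$$
|m|\le\langle|v-m|\rangle\le C\sum_\pm\int|u_\pm|e^{-2t}dt=\frac C2\sum_\pm\int|u_\pm'|e^{-2t}dt.
$$

By Lemma 2.1(iii), for each $B>0$ there is $C_B$, depending only on $B$, such that $B\sqrt\lambda\,|p|\le\Phi(p)/4+C_B\lambda$ for all $p$. The same lemma then gives

$$
\lambda\Big|m\int_I\alpha\,d\mathcal P\Big|\le\frac A4+C\lambda.
$$

Put $Y_\alpha=\sigma(\alpha)W_\alpha$. From (7.4) and (2.5),

$$
\frac{J_\lambda(v)}\lambda-\int_I\log\sigma\,d\mathcal P\ge\frac{3A}{4\lambda}-C-\int_I\log Y_\alpha\,d\mathcal P.
$$

We have $-\log Y\ge\log^+(1/Y)-\log(1+Y)$. By Jensen's inequality, (7.5) and Lemma 3.1,

$$
\int_I\log(1+Y_\alpha)\,d\mathcal P\le\log\Big(C+\frac{CA}\lambda\Big)\le\frac{3A}{4\lambda}+C.
$$

Since $[\rho_\alpha^v]/\sigma(\alpha)\le C/Y_\alpha$, we conclude that

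$$
\frac{J_\lambda(v)}\lambda\ge\frac12\int_I\log\Lambda_\lambda\,d\mathcal P+\int_I\log^+\frac{[\rho^v_\alpha]}{\sigma(\alpha)}\,d\mathcal P-C. \tag{7.6}
$$

*Step 4: the upper bound.* Define $v_\lambda$ by (4.3) in two disjoint conformal coordinate discs. The Dirichlet integral is unchanged, and the area element is comparable to the Euclidean one.

Since $|u_\pm(t)|\le Qt$, we have $|\langle v_\lambda\rangle|\le CQ$. By Lemma 2.1(iii), subtracting the mean changes $J_\lambda$ by at most $C\lambda$. Thus (4.4) holds with a constant depending only on $\Omega$.

Together with (7.6), this proves Theorem 1 on $\Omega$ and the estimate (7.2). The arguments of Sections 5 and 6 apply without change. ∎

We turn to the blowup of minimizers. For a sequence $v_k$, let $\mathcal S_\pm$ be the set of limits of sequences $x_k$ with $v_k(x_k)\to\pm\infty$. Let $\mathcal S=\mathcal S_+\cup\mathcal S_-$ and $\rho_{k,\alpha}=\rho^{v_k}_\alpha$. We use the following result of Ohtsuka, Ricciardi and Suzuki.

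**Proposition 1** ([9]; see also [14]). *Let $(\lambda_k,v_k)$ solve (7.1), with $\lambda_k\to\bar\lambda$. Along a subsequence, either $v_k$ is uniformly bounded and converges in $X$, or the following holds. The set $\mathcal S$ is finite and nonempty, $v_k$ is locally uniformly bounded in $\Omega\setminus\mathcal S$, and*

$$
\lambda_k\rho_{k,\alpha}(x)\,\mathcal P(d\alpha)dx\overset{*}{\rightharpoonup}r(\alpha,x)\,\mathcal P(d\alpha)dx+\sum_{x_0\in\mathcal S}\zeta_{x_0}(d\alpha)\,\delta_{x_0}(dx). \tag{7.7}
$$

*Here $r\ge0$ is integrable, and the measures $\zeta_{x_0}\ge0$ satisfy*

$$
8\pi\,\zeta_{x_0}(I)=\Big(\int_I\alpha\,d\zeta_{x_0}\Big)^2,\qquad
\int_I\alpha^\pm\,d\zeta_{x_0}\ge4\pi\quad\text{if }x_0\in\mathcal S_\pm. \tag{7.8}
$$

**Theorem 5.** *Let $\lambda_k\uparrow\bar\lambda$, and let $v_k$ minimize $J_{\lambda_k}$. Along a subsequence, one of the following alternatives holds.*

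**(I)** *Compactness: $v_k$ converges in $X$ to a minimizer of $J_{\bar\lambda}$. This is possible only if (1.8) holds.*

**(II)** *Concentration: the sets $\mathcal S_+$ and $\mathcal S_-$ are disjoint, and each contains at most one point. Moreover:*

- **(i)** [Masses] *If $\mathcal S_+=\{x_+\}$, there is a positive $a_+\in Z$ such that $\zeta_{x_+}$ is the restriction of $\bar\lambda\mathcal P$ to $(a_+,1]$, and $\int\alpha\,d\zeta_{x_+}=4\pi/a_+$. The symmetric statement holds for $\mathcal S_-$, with a negative $a_-\in Z$. We set $a_\pm=\pm\infty$ if $\mathcal S_\pm=\emptyset$.*
- **(ii)** [Residual term] *For $\mathcal P$-a.e. $\alpha$, the integral $\int_\Omega r(\alpha,x)\,dx$ equals $\bar\lambda$ if $a_-<\alpha<a_+$, and $0$ otherwise.*
- **(iii)** [Concentration without bubbles] *We have $\mathcal P(Z\cap(a_-,a_+))=0$, and $[\rho_{k,\alpha}]\to0$ for $\mathcal P$-a.e. $\alpha\in Z$.*

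Parts (i) and (ii) follow quickly from (7.8); part (iii) rests on Theorem 4. The quasi-norm $[\,\cdot\,]$ is invariant under mass-preserving dilations. So for almost every $\alpha\in Z$, no sequence $\varepsilon_k^2\rho_{k,\alpha}(x_k+\varepsilon_k\,\cdot)$ with $\varepsilon_k\to0$, taken in local coordinates, has a nonzero limit in $L^1_{loc}$.

*Proof.* If $v_k$ converges, we pass to the limit in $J_{\lambda_k}(v_k)\le J_{\lambda_k}(v)$ and obtain (I). Assume now the second alternative of Proposition 1. The marginal of the limit (7.7) on $I$ is $\bar\lambda\mathcal P$. In particular,

$$
\sum_{x_0\in\mathcal S}\zeta_{x_0}\le\bar\lambda\mathcal P. \tag{7.9}
$$

Fix $x_0\in\mathcal S$. By (7.8), the number $a=4\pi/\int\alpha\,d\zeta_{x_0}$ is well defined, and

$$
2\pi=\int_I(a\alpha-a^2)\,d\zeta_{x_0}\le\bar\lambda\,\Theta(a)\le2\pi.
$$

Thus $a\in Z$. Furthermore, $\zeta_{x_0}=\bar\lambda\mathcal P$ on $\{a\alpha>a^2\}$, and $\zeta_{x_0}=0$ on $\{a\alpha<a^2\}$. By Lemma 2.1(ii), $\mathcal P$ has no atom at $a$.

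By (7.8), $x_0$ belongs only to the set $\mathcal S_\pm$ that has the sign of $a$. Two points with the same sign would violate (7.9), because $\mathcal P(\{\alpha\mid a\alpha>a^2\})>0$ for every $a\in Z$. This proves (i). Taking the marginal of (7.7) gives (ii).

On $Z$ we have $\Lambda_{\lambda_k}=1-\lambda_k/\bar\lambda\to0$. By (7.2) and Chebyshev's inequality, $[\rho_{k,\alpha}]\to0$ in $\mathcal P$-measure on $Z$, and hence almost everywhere along a subsequence.

Let $K\subset\Omega\setminus\mathcal S$ be compact, with positive area. Since $v_k$ is bounded on $K$, there is a constant $C_K$ with

$$
\sup_K\rho_{k,\alpha}\le C_K\inf_K\rho_{k,\alpha}\le\frac{C_K}{|K|}\,[\rho_{k,\alpha}].
$$

By dominated convergence, the measures on the left of (7.7) give $Z\times K$ a mass tending to zero. Their marginals on $I$ are $\lambda_k\mathcal P$, so we may test (7.7) with $\chi_Z(\alpha)$ times a continuous function of $x$, by approximating $\chi_Z$ in $L^1(\mathcal P)$. It follows that $r=0$ almost everywhere on $Z\times\Omega$. Comparison with (ii) gives $\mathcal P(Z\cap(a_-,a_+))=0$. ∎

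**Remark.** For the measure (1.9), alternative (II) occurs on every closed surface, with $\mathcal S_-=\emptyset$ and $a_+=1/4$. Hence $r=0$, while $\inf J_{\bar\lambda}=-\infty$. So residual vanishing alone does not imply (1.4), contrary to Theorem 1 of the preprint [17]. The proof given there uses that the first rescaled limit carries the entire mass, whereas here three quarters of the vortices escape every rescaled limit. The corollary of [17] for $\operatorname{supp}\mathcal P\subset(1/2,1]$ is correct, by Theorem 2.
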